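\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{algo}[theo]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Q}{\overline{\mathbb Q}}
\newcommand{\kk}{{\bf k}}
\newcommand{\f}{{\bf f}}
\newcommand{\e}{{\bf e}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lu}{\mathfrak u}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

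\title[Mahler's method in polynomial time]{Mahler's method and algebraic relations: polynomial-time algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the algebraic relations between values of Mahler functions can be
described and tested in polynomial time. Given values $\xi_1,\ldots,\xi_r$ of
$q$-Mahler functions at algebraic points, we compute, with polynomially many
arithmetic operations, rational functions that satisfy exactly the same relations
over $\Q$. It follows that one can test whether a polynomial vanishes at
$(\xi_1,\ldots,\xi_r)$, and compute the transcendence degree of these numbers, in
randomized polynomial time. For a complete solution vector at a regular point, the
transcendence degree is computed in deterministic polynomial time. The main step
puts a Mahler system of any order in reduced form, which also provides generators
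of its Galois group.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q\geq2$ and a number field $\kk\subset\mathbb C$. The
\emph{$q$-Mahler functions} over $\kk$ are the coordinates of the vectors
$\f\in\kk[[z]]^n$ that solve a system
\begin{equation}\label{eq:sys}
\f(z)=A(z)\,\f(z^q),\qquad A\in\GL_n(\kk(z)).
\end{equation}
A scalar Mahler equation is brought to this form by its companion matrix. The
vector $\f$ is meromorphic in the unit disc. If $A$ has a pole of order at most
$\nu$ at $0$, the Taylor coefficients of $\f$ of index at most $\nu/(q-1)$
determine the others by a recurrence \cite[\S4]{AF18}. A point $\alpha$ with
$0<|\alpha|<1$ is \emph{regular} if $A$ is defined and invertible at
$\alpha^{q^j}$ for every $j\geq0$. We use the following results of transcendence
theory.

\begin{itemize}
\item \emph{Nishioka's theorem and the lifting theorem} (\cite{Ni,Ph},
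\cite[Th.~1.4]{AF17}). If $\alpha$ is algebraic and regular, the transcendence
degree of $\f(\alpha)$ over $\Q$ equals that of $\f(z)$ over $\Q(z)$. Moreover,
every $P\in\Q[y_1,\ldots,y_n]$ vanishing at $\f(\alpha)$ has the form
$Q(\alpha,y)$, where $Q\in\Q[z,y]$ and $Q(z,\f(z))=0$.

\item \emph{Linear disjointness} \cite[Th.~1.1]{AF26}. Let ${\bf M}_{q,\alpha}$
be the $\Q$-algebra of values of $q$-Mahler functions at an algebraic point
$\alpha$. Call $(q,\alpha)$ and $(q',\alpha')$ equivalent if $q,q'$ are
multiplicatively dependent and so are $\alpha,\alpha'$. The algebras attached to
pairwise inequivalent pairs are linearly disjoint over $\Q$. This recent preprint
is needed only when inequivalent pairs occur.
\end{itemize}

These results reduce the relations between values to relations between functions,
but they do not tell how to find the latter. Adamczewski and Faverjon \cite{AF18}
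gave algorithms for \emph{linear} relations, and thus for the transcendence of one
value. The matrices involved have at least exponential size. They left aside the
nonlinear relations, which depend on the Galois group of the system. Our aim is to
treat relations of all degrees, for systems of all orders, in polynomial time.

The input consists of $q$, $\kk$, and numbers
\begin{equation}\label{eq:xi}
\xi_i=(\lambda_i\f_i)(\alpha_i),\qquad 1\leq i\leq r.
\end{equation}
Here $\f_i$ is given by a system \eqref{eq:sys} and its first coefficients,
$\lambda_i$ is a row vector over $\kk$, and $\alpha_i\in\kk$, with
$0<|\alpha_i|<1$, is not a pole of $\lambda_i\f_i$. The points need not be
regular. Every automatic real number has this form. The field $\kk$ is given by
the minimal polynomial and an isolating approximation of a primitive element.
Polynomials are written densely, their coefficients in binary, and $q$ in unary.
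The word \emph{polynomial} refers to the total length of these data.

\begin{algo}\label{alg:decide}
Given numbers \eqref{eq:xi}, one can, in randomized polynomial time with bounded
error,
\begin{itemize}
\item[(i)] decide whether $P(\xi_1,\ldots,\xi_r)=0$, where the polynomial $P$ over
$\kk$ is given, as part of the input, by an arithmetic circuit;
\item[(ii)] compute the transcendence degree of $\Q(\xi_1,\ldots,\xi_r)$.
\end{itemize}
More precisely, both tasks take deterministic polynomial time with an oracle for
polynomial identity testing.
\end{algo}

The degree of $P$ may be exponential. Removing the randomness from either task
would derandomize a standard identity testing problem (Remark \ref{rem:hard}).
Algorithm \ref{alg:decide} follows from our main result, which describes all the
relations at once.

\begin{algo}\label{alg:param}
Given numbers \eqref{eq:xi}, one can construct a cyclotomic extension $\kk'$ of
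$\kk$ of polynomial degree and, with polynomially many operations in $\kk'$, a
straight-line program computing rational functions
$\Psi_1,\ldots,\Psi_r\in\kk'(s_1,\ldots,s_m)$ such that
\[
P(\xi_1,\ldots,\xi_r)=0\iff P(\Psi_1,\ldots,\Psi_r)=0
\]
for every $P\in\Q[y_1,\ldots,y_r]$.
\end{algo}

An \emph{operation} is an arithmetic operation or an equality test in the field,
or a bit operation. Algorithm \ref{alg:param} is deterministic. It shows in
particular that $\kk'(\xi_1,\ldots,\xi_r)$ is unirational over $\kk'$. Generators
of the ideal of relations can be deduced by elimination, but their degrees can be
exponential. For example, if $u_1,\ldots,u_n$ are algebraically independent
solutions of homogeneous equations of order one, the relation between
$u_1,u_1^2/u_2,\ldots,u_{n-1}^2/u_n,u_n$ has degree $2^{n-1}$.

In the setting of Nishioka's theorem no randomness is needed.

\begin{algo}\label{alg:det}
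Given a solution $\f$ of \eqref{eq:sys}, one can compute in deterministic
polynomial time the transcendence degree of $\f(z)$ over $\Q(z)$, and hence that
of $\f(\alpha)$ at every regular algebraic point.
\end{algo}

All three results rest on the construction of a reduced form of the system. For
$w\in\mathbb Q^n$, write $z^{w}=\diag(z^{w_1},\ldots,z^{w_n})$.

\begin{algo}\label{alg:red}
Given $A\in\GL_n(\kk(z))$, one can construct a cyclotomic extension $\kk'$ of
$\kk$ of polynomial degree and, with polynomially many operations,
$T\in\GL_n(\kk'(z))$ and $w\in\mathbb Q^n$ with the following property. If
$Y=Tz^{-w}$, the values of
\[
\widetilde A(z)=Y(z)^{-1}A(z)Y(z^q)
\]
generate a Zariski dense subgroup of the Galois group of the system over
$\bigcup_e\Q(z^{1/e})$.
\end{algo}

Galois groups of Mahler equations were studied algorithmically by Roques
\cite{Ro18} in order two, and by Dreyfus and Poulet \cite{DP} in order three.
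General algorithms are due to Hrushovski \cite{Hr} for differential equations and
to Feng \cite{Fe} for the shift. We know of no earlier polynomial bound for the
problems above.

Our method attaches to \eqref{eq:sys} an affine space of differential systems
that preserve all its algebraic relations, and finds among them one with
algebraic solutions, ramified only at $0$ and $\infty$. Several ingredients come
from earlier work. Reduced forms go back to Kolchin and Kovacic; see \cite{ACW}.
The Galois Lie algebra is treated as a submodule of the module of endomorphisms
in \cite{BCDW}, following Katz. The fixed point equation of the map $\psi$ below
is the integrability condition of parametrized Galois theory, and the residue
argument in Algorithm \ref{alg:A} is of a kind familiar there \cite{DHR}. The
operators in Lemma \ref{lem:cartier} are the section, or Cartier, operators of
automata theory \cite{Du}. Triangular forms over Puiseux series are known
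\cite{Ro18,FP}. Our contribution in Lemma \ref{lem:tri} is the polynomial cost,
although the ramification may be exponential.

The space of differential systems is computed in Section \ref{sec:conn} and
studied at $0$ and $\infty$ in Section \ref{sec:local}. Algorithm \ref{alg:red}
occupies Section \ref{sec:red}. The other three algorithms are deduced in Section
\ref{sec:main}.

\section{Determination of the connections attached to a Mahler system}
\label{sec:conn}

Put $K=\kk(z)$ and $K_\infty=\bigcup_e\Q(z^{1/e})$. Let $\cP\subset\cH$ be the
fields of Puiseux series and of Hahn series over $\Q$, with rational exponents.
We embed an algebraic closure $\overline K$ of $K_\infty$ in $\cP$. These fields
carry the map $\sigma\colon z^\gamma\mapsto z^{q\gamma}$ and the derivation
$\theta=z\,d/dz$, and $\theta\sigma=q\sigma\theta$. The valuation $\val$ of a
matrix is the least valuation of its entries. Rational functions are always
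stored densely, so those we compute have polynomial degree.

Let $V=K^n$ and $\phi=A\sigma$. Then $\phi^l=A_l\sigma^l$, where
$A_l=A\,\sigma(A)\cdots\sigma^{l-1}(A)$. A \emph{construction} is a space obtained
from $V$ by duals, direct sums, tensor products, and symmetric or exterior powers.
The map $\phi$ acts on every construction. A subspace is \emph{stable} if $\phi$
maps it into itself, and \emph{periodic} if some power of $\phi$ does. A
\emph{frame} is an invertible matrix $Y$, viewed as a basis of $V$ over an
extension of $K$. A subspace is \emph{constant} in this frame if it is spanned by
vectors with coordinates in $\Q$.

An $n\times n$ matrix $B$ defines a connection $\nabla_B=\theta-B$ on $V$, and
hence on every construction. Write
\[
g[B]=\theta(g)g^{-1}+gBg^{-1},\qquad \psi(B)=A[q\sigma B].
\]
The matrix of $\nabla_B$ in the frame $Y$ is $Y^{-1}[B]$. The map $\psi$ is affine,
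with semilinear part $q\phi$, and $\psi(Y[0])=(\phi Y)[0]$. We use three known
facts.

\begin{itemize}
\item[(G)] Let $G\subset\GL_n(\Q)$ be the Galois group over $K_\infty$. There is a
frame $T_0\in\GL_n(K_\infty)$ such that $T_0^{-1}A\sigma(T_0)\in G(K_\infty)$. In
this frame, the stable subspaces of the constructions over $K_\infty$ are exactly
the constant $G$-invariant subspaces. See \cite[Ch.~1]{PS} and
\cite[\S\S2--3]{Ro18}.

\item[(H)] Every Mahler system over $\cH$ has a frame over $\cH$ in which its
matrix is constant \cite{Ro21}.

\item[(K)] (Kolchin.) Let $L$ be a differential field with constants $\Q$, and let
$H\subset\GL_n$ be an algebraic group over $\Q$ with Lie algebra $\Lh$. If
$Y\in\GL_n(L)$ and $Y[0]\in\Lh\otimes L$, then $Y\in H(L)\GL_n(\Q)$. Indeed, $H$
is the stabilizer of a line $\ell$ in a construction, and $Y^{-1}\ell$ is
preserved by $\theta$, hence constant.
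\end{itemize}

If a matrix $P$ over $\cH$ satisfies $c\,\sigma(P)=Pc'$, with $c,c'$ constant and
invertible, then $P$ is constant. Indeed, its support $S$ is well ordered and
$qS=S$, so $S\subset\{0\}$. Applying (H) to a subsystem, we get the following.

\begin{itemize}
\item[(H$'$)] A stable subspace, over $\cH$, of a constant system is constant. Two
frames over $\cH$ in which a system is constant differ by a constant matrix.
\end{itemize}

Each computation in this section consists of a bounded number of applications of
the next lemma and of linear algebra over $K$. It therefore takes deterministic
polynomial time.

\begin{lem}\label{lem:cartier}
Let $W=K^d$ be equipped with $\phi=M\sigma$, where $M\in\GL_d(K)$. One can compute
in polynomial time an integer $D$ and a stable subspace $\cN\subset W^D$ with the
following property. If the diagonal action of a $\Q$-linear map of $\Q(z)^d$
preserves $\cN\otimes\Q(z)$, then this map preserves every stable subspace of
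$\Q(z)^d$.
\end{lem}

\begin{proof}
Multiplying $M$ by a scalar does not change the stable subspaces. We may thus
assume that $M^{-1}$ is polynomial, of degree $\delta$. Define $\Q$-linear
operators $C_0,\ldots,C_{q-1}$ by
\[
x=\sum_{0\leq j<q}z^j\phi(C_jx).
\]
They preserve every stable subspace. Conversely, if they preserve a $\Q$-space,
its $\Q(z)$-span $W'$ lies in the span of $\phi W'$, so $W'$ is stable by
dimension. For polynomial $x$ we have $\deg C_jx\leq(\delta+\deg x)/q$. Hence they
preserve the $\kk$-space $U$ of polynomial vectors of degree at most $\delta$, and
all words of large length $l$ send a given polynomial vector into $U\otimes\Q$. A
stable subspace $W'$ therefore lies in the span of
$\phi^l(W'\cap(U\otimes\Q))$. By dimension, it is spanned by
$W'\cap(U\otimes\Q)$.

Let $u_1,\ldots,u_D$ be a basis of $U$, and let $R\subset\End_\kk U$ be the unital
algebra generated by the $C_j$. A basis of $R$ consisting of words of length at
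most $D^2$ is found in polynomial time. Let $\cN$ be the $K$-span of the vectors
$(au_1,\ldots,au_D)$ with $a\in R$. It is stable. For $u=\sum c_iu_i$ with
$c_i\in\Q$, the map $(x_i)\mapsto\sum c_ix_i$ sends $\cN\otimes\Q(z)$ onto the span
of $Ru$, and it commutes with every $\Q$-linear map. Each stable subspace is a sum
of such spans.
\end{proof}

\begin{lem}\label{lem:G}
The affine space $T_0[\operatorname{Lie}G\otimes K_\infty]$ is defined over $K$.
Its set $\cG$ of $K$-points is stable under $\psi$. For a differential field
$L\supset K_\infty$, a matrix $B$ lies in $\cG\otimes L$ if and only if $\nabla_B$
preserves the extensions to $L$ of all stable subspaces of the constructions over
$K_\infty$.
\end{lem}

\begin{proof}
Stability under $\psi$ follows from (G). So does the last assertion, since $G$ is
the stabilizer of a line in some construction.

Let $W$ be periodic over $K_\infty$. The product of the Pl\"ucker vectors of the
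subspaces in its orbit spans a stable line in a symmetric power. By (G) and unique
factorization, $W$ is constant in the frame $T_0$ and invariant under the identity
component $G^0$. So our affine space consists of the connections that preserve all
periodic subspaces.

It remains to see that $\Gal(K_\infty/K)$ permutes the periodic subspaces. If
$W=\phi^mW$, iteration shows that $W$ is defined over a field $\Q(z^{1/e})$ with
$e$ prime to $q$. On this field the Galois group commutes with $\sigma^{m'}$
whenever $q^{m'}\equiv1\pmod e$. Thus the conjugates of $W$ are periodic.
\end{proof}

Let $\Lg$ be the direction of $\cG$. It is a stable Lie subalgebra of $\End V$.
Apply Lemma \ref{lem:cartier} to $W=\End(\End V)$. By linear algebra, compute the
affine space $\cC$ of the matrices $B$ over $K$ such that $\nabla_B$ preserves
$\cN$. Its direction $\Ln$ is the stabilizer of $\cN$ in $\End V$, a stable Lie
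algebra. We have $\cG\subset\cC$, so $\cC=\cG+\Ln$ is stable under $\psi$.

\begin{lem}\label{lem:derived}
We have $[\Ln,\Ln]\subset\Lg\subset\Ln$.
\end{lem}

\begin{proof}
Left multiplication embeds $\Lg$ in $W$ as a stable subspace. By Lemma
\ref{lem:cartier}, $\Lg$ is an ideal of $\Ln$. We must show that $Q=\Ln/\Lg$ is
abelian.

The group $G^0$ acts trivially on $Q$. Let $Q^0$ be the $\Q$-space of vectors of
$Q\otimes K_\infty$ that are constant in the frame $T_0$. Then $\phi$ acts on
$Q^0$ with finite order. The space $Q^0$ is also the kernel of the connection
induced by any $B\in\cG$. So a topological generator $\gamma$ of
$\Gal(K_\infty/\Q(z))$ acts on $Q^0$, again with finite order, and
$\gamma\phi=\phi\gamma^q$. Hence $\phi$ permutes the eigenspaces of $\gamma$. In
each orbit, of length $j$ say, diagonalize $\phi^j$ on one eigenspace and carry
this basis to the others by $\phi$. We obtain a basis $(x_i)$ of $Q^0$ whose lines
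are permuted by $\phi$ and by $\gamma$.

The algebra $\Delta$ of endomorphisms of $Q\otimes K_\infty$ that are diagonal in
this basis is thus stable and defined over $\Q(z)$. The same holds for the space
of elements of $W\otimes K_\infty$ that preserve $\Ln$ and $\Lg$ and induce an
element of $\Delta$. By Lemma \ref{lem:cartier}, $\operatorname{ad}x$ normalizes
$\Delta$ for every $x\in Q$, and so lies in $\Delta$. For $i\neq j$, the bracket
$[x_i,x_j]$ is then a multiple of both $x_i$ and $x_j$, so it vanishes.
\end{proof}

\begin{algo}\label{alg:A}
One can compute in polynomial time a nonempty $\psi$-stable affine subspace
$\cA\subset\cG$ with the following properties.
\begin{itemize}
\item[(i)] Every fixed point of $\psi$ in $\cG\otimes\cH$ lies in
$\cA\otimes\cH$. The same holds for Hahn series in $1/z$.
\item[(ii)] There are a connected algebraic group $H\subset\GL_n$ over $\Q$, with
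Lie algebra $\Lh$, and $T_1\in\GL_n(\overline K)$ such that
$\cA\otimes\overline K=T_1[\Lh\otimes\overline K]$.
\end{itemize}
\end{algo}

\begin{proof}[Description of Algorithm \ref{alg:A}]
Put $\Ln'=[\Ln,\Ln]$, $\La=\Ln/\Ln'$ and $\overline\cC=\cC/\Ln'$. The group $G^0$
acts trivially on $\La$. So any quotient of $\La^j\otimes K_\infty$ by a periodic
subspace has a basis in which a power of $\phi$ is the same power of $\sigma$.
In such a quotient, even over $\cH$, and for every $m\geq1$,
\begin{equation}\label{eq:nonres}
q^m\phi^m x=x\quad\Longrightarrow\quad x=0.
\end{equation}
It follows that any two nonempty $\psi$-periodic affine subspaces $x_1+W_1$ and
$x_2+W_2$ of $\overline\cC\otimes K_\infty$ meet: apply \eqref{eq:nonres} to
$x_1-x_2$ modulo $W_1+W_2$. So there is a smallest one. It is stable under $\psi$.
It is also Galois invariant, because conjugates of $\psi$-periodic subspaces are
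$\psi$-periodic, as in Lemma \ref{lem:G}. Let $\overline\cA$ be its set of
$K$-points, and let $\cA$ be the preimage of $\overline\cA$ in $\cC$. Lemma
\ref{lem:derived} gives $\cA\subset\cG$. Property (i) follows from
\eqref{eq:nonres} modulo the direction of $\overline\cA$.

\medskip\noindent\emph{Computation.}
View $\overline\cC$ as the hyperplane $\varepsilon=1$ in a $K$-vector space
$\widetilde\cC$, where $\varepsilon$ is a linear form with kernel $\La$. Then
$\psi$ extends to a semilinear map of $\widetilde\cC$ with invertible matrix.
Lemma \ref{lem:cartier} gives a subspace $\cN'\subset\widetilde\cC^D$. For
$B\in\overline\cC$, put $p_B(x)=\varepsilon(x)B$. We claim that
$B\in\overline\cA$ if and only if $p_B$ preserves $\cN'$. This is a linear
condition on $B$.

If $p_B$ preserves $\cN'$, it preserves the linear span of $\overline\cA$, so
$B\in\overline\cA$. Conversely, let $B\in\overline\cA$. The space
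$\varepsilon(\cN')\subset K^D$ is stable under $\sigma$, so its reduced echelon
basis is constant. Let $c$ be a vector of this basis. The fibre
$\varepsilon^{-1}(c)$ is an affine space with direction $\La^D$. Its $\psi$-stable
subspaces $\cN'\cap\varepsilon^{-1}(c)$ and $c\otimes\overline\cC$ meet, by
\eqref{eq:nonres}. By minimality, their intersection contains
$c\otimes\overline\cA$. Thus $c\otimes B\in\cN'$, and these vectors span
$p_B(\cN')$.

\medskip\noindent\emph{Proof of} (ii).
We work in the frame $T_0$. The derived algebra $\Ln'$ is constant and algebraic
\cite[7.9]{Bo}. It is the Lie algebra of a connected subgroup $G_1$ of $G^0$ that
contains the commutators. So $G^0/G_1$ is a product of multiplicative and
additive groups. Choose $m$ such that the matrix of $\phi^m$ lies in
$G^0(K_\infty)$. Let $a_i$ and $b_j$ be the multiplicative and additive
coordinates of its image. On $(\cG/\Ln')\otimes K_\infty$ we have
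\[
\psi^m(x)=(\theta a_i/a_i,\ \theta b_j)+q^m\sigma^m x.
\]
The direction of $\overline\cA$ is constant. Hence $\overline\cA\otimes K_\infty$
is the intersection of all $\psi^m$-stable hyperplanes $(\lambda,\mu)\cdot x=g$,
with $(\lambda,\mu)$ constant and $g\in K_\infty$. With $\omega=g\,dz/z$,
stability means that
\[
\sum_i\lambda_i\frac{da_i}{a_i}+d\Big(\sum_j\mu_jb_j\Big)
=\omega-(\sigma^m)^*\omega .
\]
A rational differential form in $z^{1/e}$ is uniquely the sum of a form with only
simple poles and an exact form. Pullback by $\sigma$ respects this decomposition,
so the equation splits into two. The forms with simple poles make up the space
$\Q\otimes_{\mathbb Z}(K_\infty^\times/\Q^\times)$, in which the first equation is
linear with integer coefficients. Consequently $\overline\cA\otimes K_\infty$ is
defined by equations of the two types
\[
(\lambda,0)\cdot x=\theta h/h\quad(\lambda\text{ integral}),\qquad
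(0,\mu)\cdot x=\theta h,
\]
with $h\in K_\infty$. Choose a maximal independent set of them. The left sides
give the differential of a surjective homomorphism $\chi$ from $G^0$ to a product
of multiplicative and additive groups. The functions $h$ give a point of this
product, which lifts to some $g_1\in G^0(\overline K)$. We take
$H=(\ker\chi)^0$ and $T_1=T_0g_1$.
\end{proof}

Let $\Lm$ be the direction of $\cA$. We call a frame $Y$ over a differential field
$L\supset K$ with constants $\Q$ \emph{good} if $Y[0]\in\cA\otimes L$. A subspace
preserved by $\theta$ is constant. So Lemma \ref{lem:G} shows that every stable
subspace of a construction over $K$, or over $K_\infty$ if $L\supset K_\infty$, is
constant in every good frame. In particular $Y^{-1}\Lm Y$ is constant, and it is
the set of matrices, in the frame $Y$, of the connections in $\cA$.

\section{Determination of good frames at the origin}\label{sec:local}

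Put $F=\kk((z))$, and choose an integer $\nu\geq1$ with $\val A^{\pm1}\geq-\nu$.
Computing a series means computing it to any prescribed polynomial order. We write
$X\equiv X'$ when $\val(X-X')>0$, and $\e_1$ for the first basis vector.

\begin{lem}\label{lem:tri}
With polynomially many operations, one can compute $S\in\GL_n(F)$ and rationals
$w_i\in[0,1)$ with denominators less than $q^n$ such that $Y=Sz^{-w}$ has the
following properties. We have $\val Y^{\pm1}\geq-\nu$, and $Y^{-1}A\sigma(Y)$ is
block upper triangular with constant diagonal blocks. If $\f\neq0$ solves
\eqref{eq:sys}, we may take $w_1=0$ and $Y\e_1=\f$.
\end{lem}

\begin{proof}
We allow $A\in\GL_n(F)$ and argue by induction on $n$. For a nonzero Puiseux
vector $x$ we have $|\val\phi x-q\val x|\leq\nu$. Hence
$v(x)=\lim q^{-j}\val\phi^jx$ exists and satisfies
\[
|v(x)-\val x|\leq\nu,\qquad v(\phi x)=qv(x),\qquad v(ax)=\val a+v(x),
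\]
as well as the ultrametric inequality. Vectors of $F^n$ whose values are distinct
modulo $\mathbb Z$ are linearly independent. So $v$ takes at most $n$ values
modulo $\mathbb Z$ on $F^n\setminus\{0\}$. As multiplication by $q$ preserves this
set, the values are rational, with denominators less than $q^n$.

Start from $x_0=\e_1$, and put $s_j=\val\phi x_j$ and $x_{j+1}=z^{-s_j}\phi x_j$.
For $M\geq2\nu$, the vector $x_j$ modulo $z^M$ and the matrix $A$ modulo
$z^{M+\nu}$ determine $x_{j+1}$ modulo $z^M$. We have $|s_j|\leq\nu$ and
$v(x_0)=\sum s_jq^{-j-1}$. Thus $O(n+\log\nu)$ steps determine $v(x_0)$ exactly,
and then each $v(x_j)$. The vectors $y_j=z^{-v(x_j)}x_j$ satisfy $v(y_j)=0$ and
$\phi y_j=y_{j+1}$.

For $j\geq n$, the class of $v(x_j)$ modulo $\mathbb Z$ is periodic under
multiplication by $q$, of period $p$ say. Let $L_j$ and $L_j^+$ be the subsets of
$z^{-v(x_j)}F^n$ on which $v\geq0$ and $v>0$ respectively. The map $\phi^p$ is
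injective, hence bijective, on the finite-dimensional $\kk$-space $L_j/L_j^+$. It
contracts $L_j^+$, on which $v\geq q^{-2n}$. Therefore
\[
L_j=L_j^0\oplus L_j^+,\qquad L_j^0=\bigcap_i\phi^{pi}L_j .
\]
Let $\hat y_j$ be the component of $y_j$ in $L_j^0$. Then
$\phi\hat y_j=\hat y_{j+1}$ and $v(y_j-\hat y_j)\geq q^{j-3n}$. For polynomially
large $j$, we therefore know $\hat y_j$ to the required order.

The $\hat y_j$ span a nonzero finite-dimensional $\kk$-space on which $\phi$ is
bijective. On its nonzero vectors $v$ takes a finite set of values, preserved by
multiplication by $q$. So $v=0$ there. Linear dependence in this space can thus be
tested on the terms of order at most $\nu$, and we find a basis
$\hat y_j,\ldots,\hat y_{j+d-1}$. For Puiseux series $a_i$ over $\kk$, this basis
satisfies
\begin{equation}\label{eq:orth}
v\Big(\sum a_i\hat y_i\Big)=\min\val a_i .
\end{equation}
It forms the first block of $Y$. When $\f$ is given, we use the single vector $\f$
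as the first block instead.

Gaussian elimination with pivots of least valuation gives
$S_1\in\GL_n(\kk[[z]])$ whose first $d$ columns span the same subspace as this
block. By \eqref{eq:orth}, the matrix $Y_1$ that expresses the block in these
columns has $\val Y_1^{\pm1}\geq-\nu$, and the elimination loses $O(n\nu)$ orders
of precision. The matrix $S_1^{-1}A\sigma(S_1)$ is block upper triangular. Its
lower diagonal block and the inverse of that block have valuation at least $-\nu$.
Induction gives a frame $Y'$ for it, and we take $Y=S_1\diag(Y_1,Y')$. The losses
of precision add up to a polynomial.
\end{proof}

\begin{algo}\label{alg:local}
With polynomially many operations, one can compute a frame $Y_0=S_0z^{-w}$, with
$S_0\in\GL_n(K)$ and $w$ as in Lemma \ref{lem:tri}, such that
$Y_0^{-1}\widehat Y_0\equiv I$ for some good frame
$\widehat Y_0\in\GL_n(\cP)$. If $\f\neq0$ solves \eqref{eq:sys}, one can also
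arrange that
\begin{equation}\label{eq:first}
w_1=0,\qquad \widehat Y_0^{-1}\f\equiv\e_1,\qquad
\val(\widehat Y_0\e_1-\f)>\nu .
\end{equation}
\end{algo}

\begin{proof}[Description of Algorithm \ref{alg:local}]
Let $Y=Sz^{-w}$ be given by Lemma \ref{lem:tri}. We first show that there is
$B_1\in\cA\otimes F$ with $\val B_1\geq-2\nu$ such that $Y^{-1}[B_1]$ is strictly
upper triangular.

Let $Y_{\cH}$ be a frame given by (H), and put $B_0=Y_{\cH}[0]$. Then
$\psi(B_0)=B_0$. By (H$'$) and Lemma \ref{lem:G} we have $B_0\in\cG\otimes\cH$, so
$B_0\in\cA\otimes\cH$ by Algorithm \ref{alg:A}(i). By (H$'$) again,
$\nabla_{B_0}$ preserves the flag defined by the blocks of $Y$, and it kills the
bases that $Y$ induces on the successive quotients. So $Y^{-1}[B_0]$ is strictly
upper triangular. The equation $q\sigma B_0=A^{-1}[B_0]$ gives
$q\val B_0\geq\min(\val B_0,0)-2\nu$, whence $\val B_0\geq-2\nu$.

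Now keep only the terms of $B_0$ with integer exponents, and apply a $\kk$-linear
retraction $\Q\to\kk$ to their coefficients. This defines an $F$-linear retraction
$\cH\to F$ that does not lower valuations. The conditions that $B$ lie in $\cA$
and that $S^{-1}[B]+\diag(w)$ be strictly upper triangular are affine over $F$.
So the image $B_1$ of $B_0$ has the required properties.

Put $M=15n\nu$. Truncating the coordinates of $B_1$ in an affine basis of $\cA$
shows that there is $B\in\cA$, of polynomial degree, such that
\[
\val B\geq-2\nu,\qquad \val(Y^{-1}[B]-C)\geq M,
\]
where $C$ is the strictly upper triangular part of $Y^{-1}[B]$. We find such a $B$
by linear algebra over $\kk$. Note that $\val C\geq-4\nu$.

Next we find an upper unitriangular matrix $u$ and a constant strictly upper
triangular matrix $E$ with $u^{-1}[C]=E$. This amounts to the equations
\[
\theta u_{ij}+E_{ij}=C_{ij}+\sum_{i<l<j}(C_{il}u_{lj}-u_{il}E_{lj})\qquad(i<j).
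\]
We solve them by induction on $j-i$, taking for $E_{ij}$ the constant term of the
right side. We get $u_{ij}\in z^{w_i-w_j}F$ and $\val u^{\pm1}\geq-4n\nu$. Then
$\val((Yu)^{-1}[B]-E)\geq7n\nu$. Since $\operatorname{ad}E$ is nilpotent, the
remainder can be removed term by term. So there is $u'$ with
$\val(u'-I)\geq7n\nu$ such that $\widehat Y_0=Yuu'$ satisfies
$\widehat Y_0^{-1}[B]=E$.

Let us check that $\widehat Y_0$ is good. Adjoin $\ell=\log z$ to $\cP$. We have
$(\widehat Y_0\exp(\ell E))[0]=B$. By Algorithm \ref{alg:A}(ii) and (K), we can
write $T_1^{-1}\widehat Y_0\exp(\ell E)=hc$, with $h\in H(\cP(\ell))$ and $c$
constant. The substitutions $\ell\mapsto\ell+s$ show that
$T_1^{-1}\widehat Y_0\exp(sE)\widehat Y_0^{-1}T_1$ lies in $H(\cP)$ for all
$s\in\Q$. Hence $\widehat Y_0E\widehat Y_0^{-1}\in\Lm\otimes\cP$, and
\[
\widehat Y_0[0]=B-\widehat Y_0E\widehat Y_0^{-1}\in\cA\otimes\cP .
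\]
We take for $Y_0$ a truncation of $Yu$ of polynomial order. Finally,
\eqref{eq:first} follows from $Yu\e_1=\f$ and $\val(Yu)\geq-5n\nu$.
\end{proof}

Replacing $z$ by $1/z$, we obtain in the same way a frame $Y_\infty$ and a good
frame $\widehat Y_\infty$ at infinity.

\section{Determination of a reduced form}\label{sec:red}

We now glue local good frames into a global one. The frame $Y=Tz^{-w}$ that we
construct has the exponents $w$ of Algorithm \ref{alg:local}, and
\begin{equation}\label{eq:global}
Y\text{ is good},\qquad \widehat Y_0^{-1}Y\equiv I .
\end{equation}

\begin{proof}[Description of Algorithm \ref{alg:red}]
\emph{Step 1: frames at the other points.}
Choose $B^*\in\cA$, with denominator $b\in\kk[z]$. Let $l$ be the least integer
with $q^l>\deg b$. Let $\kk'$ be obtained from $\kk$ by adjoining the $q^l$-th
roots of unity. It is constructed in polynomial time, by factoring a cyclotomic
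polynomial over $\kk$ \cite{Le}. We replace $\kk$ by $\kk'$.

The space $A_l^{-1}[\cA]$ is the affine span of $q^l\sigma^l\cA$. It is therefore
invariant under $z\mapsto\zeta z$ when $\zeta^{q^l}=1$. Hence
\[
g_\zeta[B^*(\zeta z)]\in\cA,\qquad\text{where }g_\zeta=A_l(z)A_l(\zeta z)^{-1}.
\]
Fix an ordering of these roots of unity. For a nonzero root $a$ of $b$, let
$\zeta$ be the first one with $b(\zeta a)\neq0$; it exists since $q^l>\deg b$. Put
$Y_a=g_\zeta$. At the other points $a\in\Q^\times$, put $\zeta=1$ and $Y_a=I$. In
both cases, let $Y^*$ be an invertible power series solution of
$\theta Y^*=B^*Y^*$ at $\zeta a$. Then $\widehat Y_a=Y_aY^*(\zeta z)$ is a good
frame at $a$, and it spans the same lattice over $\Q[[z-a]]$ as $Y_a$. The
matrices $g_\zeta$ have polynomial degree. Greatest common divisors give the
factor of $b$ attached to each $\zeta$, so no root needs to be computed.

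Let $t=z^{1/e}$, where $e$ is a common denominator of the exponents at $0$ and
$\infty$. The frames $Y_a$, for $a\in\mathbb P^1(\Q)$, span lattices $\Lambda_a$
that define a vector bundle on the projective $t$-line. This family of lattices
is invariant under $\Gal(\Q(t)/K)$. The integer $e$ may be exponential, but the
$t$-line is used only in the proofs.

\medskip\noindent\emph{Step 2: a global connection.}
Compute the kernel $\Lu$ of the form $\operatorname{tr}(xy)$ on $\Lm$. The kernel
of the trace form on the algebraic Lie algebra $\Lh$ is the Lie algebra of the
unipotent radical of $H$. So Algorithm \ref{alg:A}(ii) shows that $\Lu$ is an
ideal of nilpotent matrices. It is stable, and so are the subspaces
$V^j=\Lu^jV$. We have $V^n=0$. The algebra $\Lm/\Lu$ acts faithfully on
$\gr V=\bigoplus V^j/V^{j+1}$, with nondegenerate trace form.

We claim that there are $B\in\cA$ and $U\in\Lu$ such that
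\begin{itemize}
\item[(a)] $Y_a^{-1}[B]$ has no pole at $a$, for every $a\in\Q^\times$;
\item[(b)] $Y_0^{-1}[B]$ vanishes at $0$;
\item[(c)] $Y_\infty^{-1}[B-U]$ has no pole at $\infty$.
\end{itemize}
These conditions depend only on the lattices, so we may check them with
$\widehat Y_a$ in place of $Y_a$.

The lattices induce a vector bundle with generic fibre $\gr V\otimes\Q(t)$. By the
Birkhoff--Grothendieck theorem, it has a basis $(v_i)$ over $\Q[t]$ such that
$(t^{d_i}v_i)$ is a basis at infinity, for some integers $d_i$. The connection
$\sum h_iv_i\mapsto\sum\theta(h_i)v_i$ preserves all the lattices, and its matrix
vanishes at $0$. Project this connection orthogonally, for the trace form, onto
the affine space $\cA/\Lu$ of connections on $\gr V$. Lift the result to
$B\in\cA\otimes\Q(t)$.

In the good frame $\widehat Y_a$, the spaces $V^j$, $\Lu$ and $\Lm$ are constant,
and the projection is a constant linear map on connection matrices. So it creates
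no pole, and it preserves vanishing at $0$. Thus, at each point, $B$ satisfies the
required condition after subtracting a local section of $\Lu$. Only finitely many
points need a correction. By the Chinese remainder theorem in $\Q[t]$, one element
of $\Lu\otimes\Q(t)$ makes all the corrections at finite points. This gives a
solution $(B,U)$ of (a)--(c) over $\Q(t)$. The conditions are affine and Galois
invariant, so the average of its conjugates is a solution over $K$.

We now bound the degrees. By (a) and (b), the finite poles of $B$ are roots of
$zb$, of polynomial order. Take a basis $(x_i)$ of $\Lu$ with polynomial entries.
Multiply it by a power of $zb$, with polynomial exponent, so that each
$Y_a^{-1}x_iY_a$ has no pole at $a\in\Q^\times$ and vanishes at $a=0$. Write
$U=\sum h_ix_i$ with $h_i\in K$. Subtracting the polynomial parts of the $h_i$,
times the $x_i$, from both $B$ and $U$ preserves (a)--(c). So does truncating the
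remaining series in $1/z$, in $U$, at a polynomial order. Now $U$ has a pole of
polynomial order at infinity, and by (c) so does $B$. We can therefore find a
solution $(B,U)$ of polynomial degree by solving one linear system over $\kk$, of
polynomial size. Fix any such solution.

\medskip\noindent\emph{Step 3: its horizontal sections.}
Choose a polynomially bounded integer $\kappa\geq0$ with
$U\Lambda_\infty\subset z^\kappa\Lambda_\infty$. By (c), $\nabla_B$ preserves the
lattice
\[
\Lambda'=\sum_jz^{j\kappa}(\Lambda_\infty\cap V^j)\supset\Lambda_\infty ,
\]
where the $V^j$ are completed at infinity. So $\nabla_B$ is regular singular at
infinity. By (a) and (b), it has no singularity on our bundle over the affine
$t$-line. This line is simply connected, so the horizontal sections are rational
in $t$. They provide a basis of the bundle over $\Q[t]$. Let $Y$ be the unique
horizontal frame with $Y_0^{-1}Y\equiv I$. It satisfies \eqref{eq:global}. By
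uniqueness, $T=Yz^w$ is Galois invariant, so $T\in\GL_n(K)$.

The finite poles of $T$ are roots of $zb$, of polynomial order. To treat infinity,
multiply the standard basis of $V$ by a suitable power of $zb$. We get $n$
independent sections over $\Q[t]$ that lie in $z^{\kappa'}\Lambda'$, with
$\kappa'$ polynomial. Write each of them as $\sum_{j\geq0}t^jy_j$, with $y_j$
horizontal. The terms $t^jy_j$ are eigenvectors of $\nabla_B$ for the distinct
eigenvalues $j/e$, and $\nabla_B$ preserves $z^{\kappa'}\Lambda'$. So each
$t^jy_j$ lies in $z^{\kappa'}\Lambda'$, and hence so does $y_j$. The vectors $y_j$
obtained in this way span all horizontal sections. Thus $T$ has polynomial degree,
and we compute it from the linear conditions
\[
\theta T=BT+T\diag(w),\qquad Y_0^{-1}Tz^{-w}\equiv I .
\]

\medskip\noindent\emph{Step 4: the Galois group.}
As $Y[0]\in\cG$, fact (K) gives $Y=T_0gc$, with $g\in G(K_\infty)$ and $c$
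constant. After conjugating $G$ by $c$, fact (G) holds in the frame $Y$. The
values of $\widetilde A$ thus generate a subgroup of $G$. Its Zariski closure is
the stabilizer of a constant line in some construction. This line is stable, hence
$G$-invariant, so the closure is $G$.
\end{proof}

\section{Description of Algorithms \ref{alg:decide}, \ref{alg:param} and
\ref{alg:det}}\label{sec:main}

Let $\f\neq0$ solve \eqref{eq:sys}. Let $\widehat Y_0$ and $Y=Tz^{-w}$ satisfy
\eqref{eq:first} and \eqref{eq:global}. From now on, $e$ is the least common
denominator of the $w_i$, which has polynomially many digits. We regard $Y$ and
$\widetilde A$ as rational functions of $t=z^{1/e}$. Put
$\tilde\f=Y^{-1}\f$, so that $\tilde\f=\widetilde A\,\sigma\tilde\f$. Let
$Z\subset\Q^n$ be the irreducible variety defined by the polynomials over $\Q$
that vanish at $\tilde\f$.

In each bounded degree, the relations of $\f$ over $K_\infty$ form a stable
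subspace of a construction. They are therefore constant in every good frame. In
particular,
\begin{equation}\label{eq:ideal}
\text{the ideal of $\tilde\f$ in $K_\infty[y]$ is generated by the ideal of $Z$.}
\end{equation}
Since this ideal is stable, the invertible values of $\widetilde A$ preserve $Z$.

\begin{lem}\label{lem:dense}
Put $m=n^2$. The points $\widetilde A(t_1)\cdots\widetilde A(t_m)\e_1$ form a
Zariski dense subset of $Z$. Moreover, $\dim Z$ is the dimension of the subspace
of $F^n$ spanned by the vectors $X\f$ with $X\in\Lm$.
\end{lem}

\begin{proof}
Let $\Omega_j$ be the closure in $\GL_n$ of the set of products of $j$ invertible
values of $\widetilde A$. Fix one such value $x$. The $\Omega_j$ are irreducible,
and $\Omega_{j+1}$ contains $x\Omega_j$ and $\Omega_jx$. For some $j\leq m$ we have
$\dim\Omega_j=\dim\Omega_{j+1}$, and then
$\Omega_{j+i}=x^i\Omega_j=\Omega_jx^i$ for all $i\geq0$. So
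$\Gamma=x^{-m}\Omega_m$ is a closed irreducible submonoid of $\GL_n$, hence a
connected group. It preserves $Z$, it is normalized by $x$, and
$\widetilde A\in x\Gamma(K_\infty)$.

Let $O$ be the Zariski closure of $\Gamma(\cP)\tilde\f$ in $\cP^n$. We have
$\sigma O=x^{-1}O$. Applying (H$'$) to its ideal shows that $O$ is defined over
$\Q$. As it contains $\tilde\f$, it equals $Z(\cP)$. Thus the generic orbit of
$\Gamma$ has dimension $\dim Z$, so $\Gamma$ has an open orbit in $Z$. The
complement $Z'$ of this orbit is closed and invariant under $\Gamma$ and $x$.

The ideal of $YZ'$ over $K_\infty$ is therefore stable, as is the ideal of $YZ$.
Both are constant in the good frame $\widehat Y_0$. Since
$\widehat Y_0^{-1}Y\equiv I$, reduction at $z=0$ shows that they define the same
constant varieties $Z'$ and $Z$ in this frame. So $\widehat Y_0^{-1}\f\in Z(\cP)$,
and \eqref{eq:first} gives $\e_1\in Z$.

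Suppose that $\e_1\in Z'$. Then $\widehat Y_0\e_1$ lies on $YZ'$, and so do all
the vectors $\phi^j(\widehat Y_0\e_1)$. By \eqref{eq:first} and the inequality
$\val\phi y\geq q\val y-\nu$, these vectors converge to $\f$. Hence
$\tilde\f\in Z'(\cP)$, contrary to the definition of $Z$. So $\e_1$ lies in the
open orbit, which is then $\Omega_m\e_1$. This proves the first assertion.

By (K) and Algorithm \ref{alg:A}(ii), we may conjugate $H$ so that $\Lm$ becomes
$\Lh$ in the frame $Y$. Then $H\subset G$ preserves $Z$. It is normalized by $x$,
because $\Lm$ is stable. Since $\cA$ is stable under $\psi$, we have
$\widetilde A[0]\in\Lh\otimes K_\infty$, and (K) gives
$\widetilde A\in H(K_\infty)x$. Hence $\Gamma\subset H$. So $H$ also has an open
orbit in $Z$, and $\Lh\tilde\f$ spans the tangent space of $Z$ at its generic
point $\tilde\f$.
\end{proof}

\begin{proof}[Description of Algorithm \ref{alg:det}]
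We may assume $\f\neq0$. By Algorithm \ref{alg:A}, compute a basis
$X_1,\ldots,X_p$ of $\Lm$ with polynomial entries, and the matrix $M\in\GL_p(K)$
of $\phi$ in this basis. By \eqref{eq:ideal} and Lemma \ref{lem:dense}, the
transcendence degree is the rank $\rho$ of the matrix of power series
\[
R=(X_1\f,\ldots,X_p\f).
\]
We have $R=A\,\sigma(R)M^{-1}$. Choose $\nu'\geq0$ with $\val M^{-1}\geq-\nu'$.
The least valuation $\mu$ of a minor of $R$ of order $\rho$ satisfies
$\mu\geq q\mu-\rho(\nu+\nu')$. So all nonzero elementary divisors of $R$ have
valuation at most $j=n(\nu+\nu')$. Hence $\rho$ is the difference between the
ranks over $\kk$ of the maps induced by $R$ modulo $z^{j+1}$ and modulo $z^j$.
These ranks are computed in deterministic polynomial time. Sections
\ref{sec:local} and \ref{sec:red} are used here only to prove correctness.
\end{proof}

\begin{proof}[Description of Algorithm \ref{alg:param}]
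\emph{Step 1: one system at a regular point.}
We first treat the coordinates of $\f(\beta)$, where $\f\neq0$ and $\beta\in\kk$
is regular. As $T$ has polynomial degree, it is defined and invertible at
$\beta^{q^j}$ for some polynomially bounded $j$. Since
$\f(\beta)=A_j(\beta)\f(\beta^{q^j})$, we may assume that $j=0$.

Let $\tau^e=\beta$. We claim that the Zariski closure of $\f(\beta)$ over $\Q$ is
$Y(\tau)Z$. If $P$ vanishes on $Y(\tau)Z$, then $P(Y(\tau)\tilde\f(t))=0$
identically, and $t=\tau$ gives $P(\f(\beta))=0$. Conversely, if
$P(\f(\beta))=0$, let $Q$ be given by the lifting theorem. By \eqref{eq:ideal}, we
have $Q(t^e,Y(t)y)=0$ for every $y\in Z$. Setting $t=\tau$ proves the claim.

By Lemma \ref{lem:dense}, the vector
$Y(\tau)\widetilde A(t_1)\cdots\widetilde A(t_m)\e_1$ satisfies exactly the same
relations as $\f(\beta)$. To remove the radical $\tau$, make the birational
substitution $t_1=\tau s_1$, $t_{j+1}=t_j^qs_{j+1}$. Put
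\[
z_1=\beta s_1^e,\qquad z_{j+1}=z_j^qs_{j+1}^e,\qquad
\Pi(a,s)=T(a)\,s^{ew}\,T(as^e)^{-1}.
\]
We have $Y(t)Y(ts)^{-1}=\Pi(t^e,s)$, and $Y\e_1=T\e_1$ because $w_1=0$. So our
vector becomes
\[
\Psi=\Pi(\beta,s_1)A(z_1)\;\Pi(z_1^q,s_2)A(z_2)\cdots
\Pi(z_{m-1}^q,s_m)A(z_m)\;T(z_m^q)\,\e_1 .
\]
With powers computed by repeated squaring, this is a straight-line program of
polynomial length over $\kk'$.

\medskip\noindent\emph{Step 2: moving to regular points.}
By Liouville's inequality, $1-|\alpha_i|$ and the moduli of the nonzero poles of
the given matrices and of their inverses are at least $2^{-N}$, with $N$
polynomial. We can thus choose a polynomially bounded $l$ such that every
$\beta_i=\alpha_i^{q^l}$ has smaller modulus than all these poles.

Fix $i$ and omit it from the notation. Let $d$ be the degree of a common
denominator of $A$. As the points $\alpha^{q^j}$ are distinct, $A_l$ has a pole of
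order at most $d$ at $\alpha$. Expand the identity
$\f(z)=A_l(z)\f(z^{q^l})$ at $\alpha$, multiplying the truncated expansions of the
$l$ factors of $A_l$. This writes $\xi$ as an explicit $\kk$-linear form in the
vectors $(\theta^j\f)(\beta)$, for $0\leq j\leq d$. The vector
$(\theta^j\f)_{j\leq d}$ solves a block triangular system with diagonal blocks
$q^jA$. Its matrix and the inverse matrix have no new nonzero poles. We replace
$\f$ by this vector.

\medskip\noindent\emph{Step 3: several points.}
Group the $\alpha_i$ by multiplicative dependence. Within a class we have
$\alpha_i=\zeta_i\gamma^{e_i}$, where $\gamma\in\kk$, the $\zeta_i\in\kk$ are roots
of unity, and the $e_i$ are positive integers with greatest common divisor $1$.
The orders of the $\zeta_i$ are polynomial. So are the $e_i$, because the
logarithmic Weil height of $\gamma$ is $\gg[\kk:\mathbb Q]^{-2}$ by Dobrowolski's
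theorem \cite{Do}. We therefore find the classes and the $e_i$ by testing
$\alpha_i^a=\alpha_j^b$ for polynomially bounded $a,b\geq1$. A B\'ezout relation
between the $e_i$ then gives $\gamma$.

We may take $l$ so large that each $\omega_i=\zeta_i^{q^l}$ has order prime to
$q$. The vectors $\f_i(\omega z^{e_i})$, where $i$ runs through a class and
$\omega$ through the powers of $\omega_i$, together solve one system
\eqref{eq:sys} of polynomial size. The point $\gamma^{q^l}$ is regular for it, and
the $\xi_i$ of the class are linear forms in the values at this point. Step 1
gives the corresponding $\Psi_i$. We use disjoint sets of variables for distinct
classes, which is correct by linear disjointness. The fields $\kk'$ of the classes
are nested, and we take the largest.
\end{proof}

\begin{proof}[Description of Algorithm \ref{alg:decide}]
Write $\kk'=\mathbb Q(\vartheta)$, with $\vartheta$ an algebraic integer.
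Represent an element of $\kk'(s_1,\ldots,s_m)$ as a quotient of two elements of
$\mathbb Z[\vartheta][s_1,\ldots,s_m]$, whose coordinates in the powers of
$\vartheta$ are gates of one division-free circuit over $\mathbb Z$. An arithmetic
operation adds polynomially many gates. An equality test asks whether certain gates
compute the zero polynomial. This is polynomial identity testing, which takes
randomized polynomial time without any restriction on degrees or heights
\cite{Sc,IM}.

Run Algorithm \ref{alg:param} in this representation. For (i), test whether
$P(\Psi_1,\ldots,\Psi_r)=0$. For (ii), differentiate the straight-line program and
compute the rank of the Jacobian matrix $(\partial\Psi_i/\partial s_j)$ by Gaussian
elimination. This rank is the transcendence degree of the $\Psi_i$, hence of the
$\xi_i$. There are polynomially many tests, so repeating each of them makes the
total probability of error small.
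\end{proof}

\begin{rem}\label{rem:hard}
The numbers $\sum_{k\geq0}2^{-(2j-1)2^k}$, for $j\geq1$, are algebraically
independent, by the classical theory of equations of order one \cite[Ch.~3]{Ni}.
So polynomial identity testing reduces to task (i), and the two problems are
equivalent under polynomial-time Turing reductions. Next, let $L(x)$ be a square
matrix of integral linear forms, and let $x$ and $y$ be disjoint tuples of these
numbers. The coordinates of $x$ and $L(x)y$ are algebraically independent if and
only if $\det L$ is not the zero polynomial. They have the form \eqref{eq:xi}, for
the tensor square of a system of polynomial size. So identity testing for symbolic
determinants reduces to task (ii). No deterministic polynomial-time algorithm is
known for either identity testing problem; see \cite{KI}.
\end{rem}

\begin{rem}
The roots of unity in Algorithm \ref{alg:param} cannot be avoided. Let $\omega$ be
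a primitive cube root of unity, and define $f_1,f_2\in\mathbb Q[[z]]$ by
\[
f_1+\sqrt{-3}\,f_2=\prod_{j\geq0}(1-\omega z^{3^j}).
\]
These series solve a $3$-Mahler system over $\mathbb Q(z)$, and
$f_1^2+3f_2^2=1/(1-z)$. Their values at $1/2$ lie on the conic $x^2+3y^2=2$, which
has no point over $\mathbb Q(s_1,\ldots,s_m)$.
\end{rem}

\begin{rem}
Suppose that the $\xi_i$ are attached to different integers $q_i$. A
$q^a$-Mahler system becomes a $q$-Mahler system when
$\f(z^q),\ldots,\f(z^{q^{a-1}})$ are adjoined. Linear disjointness then separates
the multiplicative classes of the $q_i$, and transcendence degrees add. So
Algorithm \ref{alg:decide}(ii) holds unchanged. Algorithms \ref{alg:decide}(i) and
\ref{alg:param} hold when the number of these classes is bounded, which keeps the
degree of the compositum of the fields $\kk'$ polynomial.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF17} B. Adamczewski and C. Faverjon, \emph{M\'ethode de Mahler~:
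relations lin\'eaires, transcendance et applications aux nombres automatiques},
Proc. Lond. Math. Soc. {\bf 115} (2017), 55--90.

\bibitem{AF18} B. Adamczewski and C. Faverjon, \emph{M\'ethode de Mahler,
transcendance et relations lin\'eaires~: aspects effectifs}, J. Th\'eor. Nombres
Bordeaux {\bf 30} (2018), 557--573.

\bibitem{AF26} B. Adamczewski and C. Faverjon, \emph{Linear disjointness and
values of Mahler $M$-functions}, preprint 2026, {\tt arXiv:2611.12396}.

\bibitem{ACW} A. Aparicio-Monforte, E. Compoint and J.-A. Weil, \emph{A
characterization of reduced forms of linear differential systems}, J. Pure Appl.
Algebra {\bf 217} (2013), 1504--1516.

\bibitem{BCDW} M. Barkatou, T. Cluzeau, L. Di Vizio and J.-A. Weil, \emph{Reduced
forms of linear differential systems and the intrinsic Galois--Lie algebra of
Katz}, SIGMA {\bf 16} (2020), {\tt arXiv:1912.10567}.

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

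\bibitem{Do} E. Dobrowolski, \emph{On a question of Lehmer and the number of
irreducible factors of a polynomial}, Acta Arith. {\bf 34} (1979), 391--401.

\bibitem{DHR} T. Dreyfus, C. Hardouin and J. Roques, \emph{Hypertranscendence of
solutions of Mahler equations}, J. Eur. Math. Soc. {\bf 20} (2018), 2209--2238.

\bibitem{DP} T. Dreyfus and M. Poulet, \emph{On the computation of the difference
Galois groups of order three equations}, {\tt arXiv:2208.13448}.

\bibitem{Du} P. Dumas, \emph{R\'ecurrences mahl\'eriennes, suites automatiques,
\'etudes asymptotiques}, Th\`ese, Universit\'e de Bordeaux I, 1993.

\bibitem{FP} C. Faverjon and M. Poulet, \emph{Computing basis of solutions of any
Mahler equation}, preprint 2025, {\tt arXiv:2511.18877}.

\bibitem{Fe} R. Feng, \emph{On the computation of the Galois group of linear
difference equations}, Math. Comp. {\bf 87} (2018), 941--965.

\bibitem{Hr} E. Hrushovski, \emph{Computing the Galois group of a linear
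differential equation}, Banach Center Publ. {\bf 58} (2002), 97--138.

\bibitem{IM} O. Ibarra and S. Moran, \emph{Probabilistic algorithms for deciding
equivalence of straight-line programs}, J. ACM {\bf 30} (1983), 217--228.

\bibitem{KI} V. Kabanets and R. Impagliazzo, \emph{Derandomizing polynomial
identity tests means proving circuit lower bounds}, Comput. Complexity {\bf 13}
(2004), 1--46.

\bibitem{Le} A. K. Lenstra, \emph{Factoring polynomials over algebraic number
fields}, Lecture Notes in Comput. Sci. {\bf 162}, Springer, 1983, 245--254.

\bibitem{Ni} Ku. Nishioka, \emph{Mahler functions and transcendence}, Lecture
Notes in Math. {\bf 1631}, Springer, 1996.

\bibitem{Ph} P. Philippon, \emph{Groupes de Galois et nombres automatiques},
J. Lond. Math. Soc. {\bf 92} (2015), 596--614.

\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois theory of difference
equations}, Lecture Notes in Math. {\bf 1666}, Springer, 1997.

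\bibitem{Ro18} J. Roques, \emph{On the algebraic relations between Mahler
functions}, Trans. Amer. Math. Soc. {\bf 370} (2018), 321--355.

\bibitem{Ro21} J. Roques, \emph{On the local structure of Mahler systems}, Int.
Math. Res. Not. IMRN (2021), no.~13, 9937--9957.

\bibitem{Sc} J. T. Schwartz, \emph{Fast probabilistic algorithms for verification
of polynomial identities}, J. ACM {\bf 27} (1980), 701--717.

\end{thebibliography}
\end{document}
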